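\documentclass[autoref,thm-restate]{lipics-v2021}
\nolinenumbers
\pdfoutput=1
\hideLIPIcs

\newcommand{\W}{\mathrm{W}}
\newcommand{\XSLP}{\mathrm{XSLP}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\csp}{\textsc{BinCSP}}
\newcommand{\csptd}{\csp/\td}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Binary CSP, the W-Hierarchy, and XSLP:\texorpdfstring{\\}{ }Short Proofs via Skolem Functions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Binary CSP: Short Proofs via Skolem Functions}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~W hierarchy}
\keywords{Binary CSP, vertex cover, treedepth, W-hierarchy, XSLP}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the two main results of Bodlaender, Groenland, and Pilipczuk (ICALP 2023) on structural parameterizations of \textsc{Binary CSP}.
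\begin{itemize}
\item With the size of a modulator to treedepth $d$ as the parameter, the problem is $\W[2d+1]$-complete. The case $d=1$ is $\W[3]$-completeness for the vertex cover number. The only theorem we import is the normalization theorem of Downey and Fellows.
\item The class $\XSLP$, which captures the parameterization by treedepth, is characterized by alternating read-once stack machines. Our proof needs neither a regularization of the machine nor the embedding theorem for universal trees. It also shows that the bound on the stack size can be dropped, which answers a question of those authors.
\end{itemize}
All four reductions rest on one observation: when universal quantifiers walk down a rooted forest, a family of Skolem functions is a labelling of that forest.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \textsc{Binary Constraint Satisfaction Problem} ($\csp$) consists of a graph, a domain for each vertex, and a set of permitted pairs of values for each edge. One has to pick a value for every vertex so that every edge receives a permitted pair. The difficulty of this task depends on the structure of the graph, which is known as the \emph{Gaifman graph}.

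Bounded treewidth makes the problem solvable in polynomial time~\cite{Freuder90}, but it is $\W[1]$-hard already when the parameter is the number of vertices~\cite{PY99}. For most graph parameters the question is therefore which class of intractable problems one obtains. Pathwidth gives $\mathrm{XNLP}$~\cite{BGNS21}, and treewidth gives $\mathrm{XALP}$~\cite{BGJPP22}. Bodlaender, Groenland, and Pilipczuk~\cite{BGP23} treated the parameters from the vertex cover number to treedepth. We give simpler proofs of their two main theorems, for which we know of no proofs other than the original ones. Their other results, including the logic characterization of $\XSLP$, are not revisited here.

\subparagraph*{Completeness for the odd levels of the $\W$-hierarchy.}
A \emph{modulator} to a class of graphs is a set of vertices whose deletion leaves a graph in the class. Vertex covers are the modulators to treedepth $1$, so the first theorem includes $\W[3]$-completeness for the vertex cover number.

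\begin{theorem}[\cite{BGP23}]\label{thm:W}
Fix $d\geq 1$. Then $\csp$ is $\W[2d+1]$-complete under each of the following parameters of the Gaifman graph: the least size of a modulator to treedepth at most $d$, and the least size of a modulator to forests of depth at most $d$.
\end{theorem}

The hardness proof in~\cite{BGP23} starts from the $\W[2d+1]$-hardness of anti-monotone formulas. It distinguishes active from inactive gates, and uses one induction for each direction of correctness. We instead take as variables the sequences of choices at conjunctions, and as values the sequences of choices at disjunctions. Then no variable is inactive, and correctness is a single Skolemization. Our modulator stores the gaps between consecutive true variables, so literals of both signs can be checked and anti-monotonicity is not needed. Encoding a set by its gaps is a device of Downey and Fellows~\cite{DF95}, and a variant is used for \textsc{List Coloring} in~\cite{BGP23}.

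For membership we use essentially the formula of~\cite{BGP23}, written in closed form. A greedy choice of the modulator replaces the appeals to Courcelle's theorem and to the treedepth algorithm of Reidl et al.~\cite{RRSS14}. The proof of Theorem~\ref{thm:W} is in Section~\ref{sec:W}.

\subparagraph*{Treedepth: the machine characterization of $\XSLP$.}
The class $\XSLP$ is the closure of $\csp$, parameterized by the depth of a given elimination forest, under parameterized logspace reductions. An \emph{alternating read-once stack machine} (AROSM) is an alternating Turing machine that can push bits onto a stack, and that reads one of them in its last step. Section~\ref{sec:xslp} has the precise definitions.

\begin{theorem}\label{thm:machine}
For every parameterized problem $Q$, the following are equivalent.
\begin{enumerate}[(1)]
\item $Q\in\XSLP$.
\item There are a computable function $f$, a constant $c$, and an AROSM that decides $Q$ on inputs $(x,k)$ with $|x|=n$ within the following bounds: working space and conondeterminism $f(k)+c\log n$, nondeterminism and stack size $f(k)\log n$, and alternation $f(k)$.
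\item The same as \textup{(2)}, with no bound on the stack size.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is from~\cite{BGP23}, where it is left open whether (3) is equivalent to them. The hard direction is (2)~$\Rightarrow$~(1). The original proof first builds a second, \emph{regular} machine. That machine embeds the computation of the first into a universal tree while it runs, and fills the rest of the tree with dummy computation. This requires a strengthened form of the embedding theorem of Jurdzi\'nski and Lazi\'c~\cite{JL17}. The regular machine is then encoded on a subdivision of the tree, with the stack contents spread over the values.

We encode the given machine directly. A run is cut into $2f(k)+1$ \emph{rounds}. A variable lists the universal choices made so far, round by round. Its value says where the current round starts and which existential choices it makes. The pushed bits can be recomputed from these data, so they are never stored and their number does not matter.

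The closest precedent that we know of is the machine characterization of the class $\mathrm{TREE}$ by Chen and M\"uller~\cite{CM13}. They also encode an alternating computation on a tree of universal choices, but their machines make only $f(k)$ such choices and have no stack. Our variables are tuples of binary words of bounded total length, that is, the \emph{bounded adaptive counters} from which the universal trees of~\cite{JL17} are built. We never use their universality, because the choices of the machine already name the node and there is nothing to embed.

For (1)~$\Rightarrow$~(2) we keep the top-down machine of~\cite{BGP23}. We replace their tree labelling lemma by sorting siblings by subtree size, an idea familiar from routing in trees~\cite{FG01}. The proof of Theorem~\ref{thm:machine} is in Section~\ref{sec:xslp}, and it is independent of Section~\ref{sec:W}.

\section{Preliminaries}\label{sec:prelim}

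We write $[m]=\{1,\ldots,m\}$. In resource bounds, $\log n$ stands for $\max(1,\lceil\log_2 n\rceil)$.

\subparagraph*{Forests and treedepth.}
A \emph{branch} of a rooted forest is a path from a root to a leaf, and the \emph{depth} of the forest is the largest number of nodes on a branch. The forest is \emph{level} if all branches have the same number of nodes. Every node counts as its own ancestor. A rooted forest on $V(G)$ is an \emph{elimination forest} of $G$ if the ends of each edge of $G$ lie on a common branch. The least depth of such a forest is the \emph{treedepth} $\td(G)$.

Treedepth does not grow when passing to a subgraph, and it is the maximum of the treedepths of the components. For connected $G$, choosing the root gives
\begin{equation}\label{eq:td}
\td(G)=1+\min_{v\in V(G)}\td(G-v).
\end{equation}
By induction, a path on $2^d$ vertices has treedepth greater than $d$.

\subparagraph*{Binary constraints.}
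An instance $I$ of $\csp$ has a Gaifman graph $G$, whose vertices are called \emph{variables}, a finite domain $D(u)$ for each variable $u$, and a relation $C(u,v)\subseteq D(u)\times D(v)$ for each edge $uv$. A \emph{setting} is a pair $(u,a)$ with $a\in D(u)$. Settings $(u,a)$ and $(v,b)$ \emph{clash} if $uv\in E(G)$ and $(a,b)\notin C(u,v)$. The instance is \emph{satisfiable} if one can choose a setting for every variable so that no two clash.

We describe instances by conditions on one or two variables. A condition on one variable restricts its domain, and several conditions on the same pair are intersected. An elimination forest of depth at most $h$ can be made level of depth $h$, by hanging paths of new, unconstrained, single-valued variables below its leaves.

\subparagraph*{Parameterized complexity.}
We refer to~\cite{FG06} for fpt-reductions and the $\W$-hierarchy. A \emph{pl-reduction} is a parameterized reduction computable in space $g(k)+\Oh(\log n)$. Here and below, $g$ is a computable function that may change between occurrences.

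A formula is \emph{$t$-normalized} if it consists of $t$ alternating levels of conjunctions and disjunctions, with a conjunction on top and literals below the last level. Gates with a single input allow us to add levels. Gates with no input are harmless: conjoin the formula with $\neg z$ for a new variable $z$, and use $z$ and $\neg z$ as the constants. The \emph{weight} of a truth assignment is its number of true variables. \textsc{Weighted $t$-Normalized Satisfiability} asks whether a $t$-normalized formula has a satisfying assignment of weight exactly $k$, where $k$ is the parameter.

\begin{theorem}[Downey and Fellows~\cite{DF95}]\label{thm:df}
If $t\geq 2$, then \textsc{Weighted $t$-Normalized Satisfiability} is $\W[t]$-complete under fpt-reductions.
\end{theorem}

\subparagraph*{Skolem functions on a forest.}
The following special case of Skolemization is used in each of our reductions.

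\begin{lemma}\label{lem:skolem}
Let $T$ be a level forest of depth $h$, let $A(v)$ be a finite set for each node $v$, and let $P$ be any predicate. The following are equivalent.
\begin{enumerate}[(a)]
\item There is a labelling $\sigma$ of the nodes, with $\sigma(v)\in A(v)$, such that every branch $v_1,\ldots,v_h$ satisfies $P(v_1,\sigma(v_1),\ldots,v_h,\sigma(v_h))$.
\item $\forall v_1\,\exists a_1\cdots\forall v_h\,\exists a_h\ P(v_1,a_1,\ldots,v_h,a_h)$, where $v_1$ ranges over the roots, $v_{j+1}$ over the children of $v_j$, and $a_j$ over $A(v_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (b) says that each $a_j$ can be chosen as a function of $v_1,\ldots,v_j$ so that $P$ always holds. In a forest, $v_j$ determines $v_1,\ldots,v_{j-1}$. So a family of such functions is the same thing as a labelling $\sigma$.
\end{proof}

\section{\texorpdfstring{$\W[2d+1]$}{W[2d+1]}-completeness for modulators to bounded depth}\label{sec:W}

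We prove Theorem~\ref{thm:W}, treating $d\geq 1$ as a constant. A forest of depth at most $d$ has treedepth at most $d$. It therefore suffices to show hardness for modulators to such forests (Lemma~\ref{lem:hard}) and membership for modulators to treedepth at most $d$ (Lemma~\ref{lem:member}).

\subsection{Hardness}

\begin{lemma}\label{lem:hard}
$\csp$ is $\W[2d+1]$-hard when the parameter is the least size of a modulator to forests of depth at most $d$.
\end{lemma}
\begin{proof}
We reduce from the problem in Theorem~\ref{thm:df}. Let $F$ be a $(2d+1)$-normalized formula on $x_1,\ldots,x_n$, and let $k$ be the required weight. Repeat inputs until every gate on the top $2d$ levels has the same number $m$ of inputs. As $d$ is constant, the size stays polynomial, and now
\[
F=\bigwedge_{i_1\in[m]}\ \bigvee_{e_1\in[m]}\cdots\bigwedge_{i_d\in[m]}\ \bigvee_{e_d\in[m]}\Gamma(i_1\ldots i_d,\ e_1\ldots e_d),
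\]
where each $\Gamma(i,e)$ is a conjunction of literals. The instance has three parts.
\begin{itemize}
\item \emph{The modulator} is $W=\{w_0,\ldots,w_k\}$. A value of $w_j$ is a pair of integers $(a_j,b_j)$ with $0\leq a_j<b_j\leq n+1$. We require $a_0=0$, $b_k=n+1$, and $b_{j-1}=a_j$ for $j\in[k]$. The solutions of this part correspond to the truth assignments of weight $k$, the true variables being $x_{a_1},\ldots,x_{a_k}$.
\item \emph{The forest} $T$ consists of the nonempty words over $[m]$ of length at most $d$, where the parent of a word is obtained by deleting its last letter. A word of length $j$ has domain $[m]^j$, and the value of a parent must be a prefix of the value of its child. The solutions of this part correspond to the labellings $\sigma\colon V(T)\to[m]$, the value of a node being the word of labels on the path from its root.
\item \emph{Between the two}, a leaf $i$ with value $e$ and a vertex of $W$ with value $(a,b)$ clash if $\Gamma(i,e)$ contains the literal $\neg x_b$, or a literal $x_r$ with $a<r<b$.
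\end{itemize}
Deleting the $k+1$ vertices of $W$ from the Gaifman graph leaves the forest $T$ of depth $d$.

Fix a solution on $W$, and let $X$ be its truth assignment. The literals excluded by the values on $W$ are exactly those that are false under $X$. So the solution extends to $T$ if and only if there is a labelling $\sigma$ such that $X$ satisfies $\Gamma(v_d,\sigma(v_1)\ldots\sigma(v_d))$ for every branch $v_1,\ldots,v_d$. By Lemma~\ref{lem:skolem}, this says that $X$ satisfies $F$.
\end{proof}

\subsection{Membership}

The next lemma is needed only because the modulator is not part of the input. It rests on the fact that large treedepth has small witnesses, for which we include a crude version of an argument of Dvo\v{r}\'ak, Giannopoulou, and Thilikos~\cite{DGT12}.

\begin{lemma}\label{lem:modulator}
There is a constant $s_d$ with the following property. Given a graph $G$ that has a modulator of size $k$ to treedepth at most $d$, one can compute in polynomial time a set $W$ of at most $s_dk$ vertices and an elimination forest of $G-W$ of depth at most $d$.
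\end{lemma}
\begin{proof}
Put $s_0=1$ and $s_d=2^ds_{d-1}(s_{d-1}+1)$. A \emph{$d$-witness} is a subgraph with at most $s_d$ vertices and treedepth greater than $d$. We show by induction that every graph $G$ with $\td(G)>d$ has one. This is clear for $d=0$. For $d\geq 1$, we may assume that $G$ is connected and has no path on $2^d$ vertices. Take a $(d-1)$-witness $H$ in $G$ and, using~\eqref{eq:td}, a $(d-1)$-witness $H_v$ in $G-v$ for each $v\in V(H)$. Join every vertex of their union to a fixed vertex of $H$ by a path. The result is connected and has at most $s_d$ vertices. Deleting any vertex $v$ leaves $H$ or $H_v$ intact, so the result is a $d$-witness by~\eqref{eq:td}.

Now, as long as $G-W$ has a $d$-witness, find one by brute force and add its vertices to $W$, which is initially empty. These witnesses are disjoint and each meets every modulator, so there are at most $k$ of them. In the end $\td(G-W)\leq d$, and following~\eqref{eq:td} to recursion depth $d$ finds the forest in time $|V(G)|^{\Oh(d)}$.
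\end{proof}

\begin{lemma}\label{lem:member}
$\csp$ belongs to $\W[2d+1]$ when the parameter is the least size of a modulator to treedepth at most $d$.
\end{lemma}
\begin{proof}
Given an instance $I$, take $W$ and the forest $T$ from Lemma~\ref{lem:modulator}, and make $T$ level of depth $d$. Introduce a Boolean variable $x_{w,b}$ for every setting $(w,b)$ with $w\in W$. For a set $S$ of settings, let $Z(S)$ be the conjunction of all literals $\neg x_{w,b}$ such that $(w,b)$ clashes with a member of $S$. Define
\begin{align*}
F_W&=\bigwedge_{w\in W}\ \bigvee_{b\in D(w)}\Big(x_{w,b}\wedge Z(\{(w,b)\})\Big),\\
F_T&=\bigwedge_{v_1}\ \bigvee_{a_1\in D(v_1)}\cdots\ \bigwedge_{v_d}\ \bigvee_{a_d\in D(v_d)}Z(\{(v_1,a_1),\ldots,(v_d,a_d)\}).
\end{align*}
Here $v_1,\ldots,v_d$ walk down $T$ as in Lemma~\ref{lem:skolem}, and the last disjunction omits every $a_d$ for which two of the $d$ settings clash. The formula $F_W\wedge F_T$ is $(2d+1)$-normalized and computable in polynomial time.

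An assignment of weight $|W|$ satisfies $F_W$ if and only if it selects one setting for each vertex of $W$ and no two of these clash. By Lemma~\ref{lem:skolem}, it then satisfies $F_T$ if and only if the nodes of $T$ can be given values so that the settings on each branch clash neither with each other nor with those on $W$. Every edge of $G-W$ has its ends on a common branch. Hence $I$ is satisfiable if and only if $F_W\wedge F_T$ has a satisfying assignment of weight $|W|$, and Theorem~\ref{thm:df} finishes the proof.
\end{proof}

\section{Treedepth and read-once stack machines}\label{sec:xslp}

We recall the definitions of~\cite{BGP23} and then prove Theorem~\ref{thm:machine}. In the problem $\csptd$, an instance of $\csp$ comes with an elimination forest of its Gaifman graph, and the parameter bounds the depth of this forest. A problem is in $\XSLP$ if it has a pl-reduction to $\csptd$.

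An AROSM has a read-only input tape, a working tape, and an initially empty stack whose cells are numbered $1,2,\ldots$ from the bottom. A transition may push one bit, but it never depends on the stack. There is one final state. Every other state is \emph{deterministic}, with one transition, or \emph{existential} or \emph{universal}, with two transitions labelled $0$ and $1$. In the final state, the working tape is read as a binary number, which we call the \emph{pointer}. The machine accepts if the stack has a cell with this number and that cell holds $1$. Thus it can reject at any time by pointing at $0$.

A \emph{run} is a maximal sequence of successive configurations that starts at the initial one. Its \emph{working space} and \emph{stack size} are the numbers of cells it uses. Its \emph{nondeterminism} and \emph{conondeterminism} are its numbers of existential and of universal configurations. Its \emph{alternation} is the least number of intervals into which it can be cut so that no interval contains both kinds.

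An \emph{accepting tree} is a finite tree of configurations, rooted at the initial one, that contains both successors of each universal configuration and one successor of each other non-final configuration, and whose leaves all accept. A machine \emph{decides} $Q$ within given bounds if $(x,k)\in Q$ holds exactly when there is an accepting tree all of whose runs obey the bounds.

Theorem~\ref{thm:machine} follows from Lemmas~\ref{lem:to-machine} and~\ref{lem:from-machine} below.

\subsection{From constraints to machines}

\begin{lemma}\label{lem:to-machine}
Every $Q\in\XSLP$ is decided by an AROSM all of whose runs obey the bounds in Theorem~\ref{thm:machine}\textup{(2)}. In particular, \textup{(1)} implies both \textup{(2)} and \textup{(3)}.
\end{lemma}
\begin{proof}
A pl-reduction turns $(x,k)$ into an instance $I$ with a level elimination forest $T$ of depth $h\leq g(k)$. Let $m$ be the size of this output, and put $q=\log m\leq g(k)+\Oh(\log n)$. As usual, the machine recomputes a bit of the output whenever it needs one.

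Order the roots, and the children of each node, by nonincreasing subtree size, breaking ties by the input order. The \emph{rank} of a node is its place in this order. It can be computed in space $\Oh(q)$ by counting. The subtree of a node of rank $i$ contains at most a $1/i$ fraction of the subtree of its parent, or of $T$ if the node is a root. So the ranks along any branch satisfy
\begin{equation}\label{eq:ranks}
i_1i_2\cdots i_h\leq m.
\end{equation}
To \emph{choose a rank universally}, the machine starts with $i=1$ and repeats the following. If $i$ exceeds the number of available nodes, it accepts, by pushing a $1$ and pointing at it. Otherwise it decides universally whether to stop, and if it does not stop, it appends a universally chosen binary digit to $i$. Selecting rank $i$ takes at most $2\log_2 i+1$ universal choices. An overshoot takes $\Oh(q)$ of them and ends the run.

Name the values in each domain by $q$-bit words, and let the \emph{code} of a value be its name followed by the bitwise complement. Then $a'\neq a$ if and only if the code of $a'$ has a $1$ at some place where the code of $a$ has a $0$. The machine works as follows.
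\begin{enumerate}
\item For $j=1,\ldots,h$, it universally chooses, by its rank, a child $v_j$ of $v_{j-1}$ (a root if $j=1$). It then existentially chooses $a_j\in D(v_j)$ and pushes the code of $a_j$. Only $j$ and $v_j$ are kept on the working tape.
\item It universally chooses two clashing settings $(v_r,b)$ and $(v_s,b')$ of ancestors of $v_h$.
\item It existentially points either at a place of the $r$th code on the stack where the code of $b$ has a $0$, or at a place of the $s$th code where the code of $b'$ has a $0$.
\end{enumerate}
Apart from the ranks, each choice is a word of $\Oh(q)$ bits. If the word describes no object of the required kind, the machine accepts after a universal choice and rejects after an existential one.

Step~3 can succeed if and only if $(a_r,a_s)\neq(b,b')$. So Steps~2 and~3 accept if and only if no two of $(v_1,a_1),\ldots,(v_h,a_h)$ clash. By Lemma~\ref{lem:skolem}, the machine accepts if and only if $I$ is satisfiable. Every run has working space $g(k)+\Oh(\log n)$, nondeterminism and stack size $\Oh(hq)$, and alternation at most $2h+2$. By~\eqref{eq:ranks}, its conondeterminism is at most $h+\Oh(q)$.
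\end{proof}

\subsection{From machines to constraints}

\begin{lemma}\label{lem:from-machine}
If $Q$ satisfies condition \textup{(2)} or \textup{(3)} of Theorem~\ref{thm:machine}, then $Q$ has a pl-reduction to $\csptd$ that outputs forests of depth $2f(k)+1$.
\end{lemma}
\begin{proof}
Let $M$ be the machine. For an input $(x,k)$ with $|x|=n$, put
\[
K=f(k),\qquad L=\log n,\qquad B=K+cL,\qquad h=2K+1.
\]
A \emph{stackless configuration} consists of the state, the working tape, and the head positions.

We first clock $M$ in the standard way. It counts its bounded resources, and rejects when a bound is about to be exceeded. It also rejects once it has made more consecutive deterministic steps than there are stackless configurations within the space bound, since it is then in a loop. The counters take $g(k)+\Oh(\log n)$ bits, are updated deterministically, and are erased before the final state. Now every run is finite and has nondeterminism at most $KL$, conondeterminism at most $B$, and alternation at most $K$. Moreover, $M$ accepts if and only if $(x,k)\in Q$.

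Let $N$ be the number of stackless configurations within the new space bound, so that $\log N\leq g(k)+\Oh(\log n)$. No run repeats a stackless configuration, as a repetition would give an infinite run. So every run has at most $N$ steps and pushes at most $N$ bits. A \emph{position} is a stackless configuration together with a stack height in $\{0,\ldots,N\}$.

\medskip\noindent\emph{Rounds.}
For a position $p$ and words $u\in\{0,1\}^*$ and $e\in\{0,1\}^L$, the \emph{round} $(p,u,e)$ is the following computation from $p$.
\begin{itemize}
\item Run $M$ until it is in an existential or final state, taking the universal choices from the successive bits of $u000\cdots$.
\item Continue, taking the existential choices from the successive bits of $e$, until $M$ is in a universal or final state or has used all of $e$.
\end{itemize}
Either phase may be empty, and unused bits are ignored. The triple $(p,u,e)$ determines the position where the round ends, and which bit it writes into which stack cell.

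Start at the initial position and perform $h$ consecutive rounds, with arbitrary words $u_1,e_1,\ldots,u_h,e_h$. A round that does not end in the final state either makes $L$ existential choices or passes from an existential configuration to a universal one. Each of these happens in at most $K$ rounds. Since $h>2K$, the rounds make up a complete run, which we denote by $\rho(u_1,e_1,\ldots,u_h,e_h)$.

\medskip\noindent\emph{The forest.}
Let $T$ consist of all tuples $(u_1,\ldots,u_j)$ of binary words with $1\leq j\leq h$ and $|u_1|+\cdots+|u_j|\leq B$. The parent of a tuple is obtained by dropping its last word. The empty word can always be appended, so $T$ is level of depth $h$.

\begin{claim}\label{cl:game}
Let $v_j=(u_1,\ldots,u_j)$ walk down $T$, and let $e_j$ range over $\{0,1\}^L$. Then $M$ accepts if and only if
\[
\forall v_1\,\exists e_1\cdots\forall v_h\,\exists e_h\colon\quad \rho(u_1,e_1,\ldots,u_h,e_h)\text{ accepts.}
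\]
\end{claim}
\begin{claimproof}
Call a configuration, stack included, \emph{winning} if $M$ accepts from it, and \emph{losing} otherwise. Suppose that the initial configuration is winning. Deterministic and universal steps preserve winning, and a winning existential configuration has a winning successor. So whatever $u_j$ is, some $e_j$ keeps round $j$ among the winning configurations, and the run accepts.

Suppose that the initial configuration is losing. Deterministic and existential steps preserve losing, and a losing universal configuration has a losing successor. Let $u_j$ list, with no spare bits, universal choices that keep round $j$ among the losing configurations. This word depends only on the earlier rounds. The sum $|u_1|+\cdots+|u_j|$ counts universal choices on a single run, so it is at most $B$, and $(u_1,\ldots,u_j)$ is a node of $T$. The run rejects, whatever the words $e_j$ are.
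\end{claimproof}

\medskip\noindent\emph{The instance.}
The variables are the nodes of $T$. The values of a node $(u_1,\ldots,u_j)$ are the rounds $(p,u_j,e)$, written as pairs $(p,e)$, that finish within $N$ steps without leaving the set of positions. Every round that is part of a run qualifies. We impose three conditions.
\begin{enumerate}[(i)]
\item The round at a root starts at the initial position. The round at any other node starts where the round at its parent ends.
\item The round at a leaf ends in the final state, with a pointer between $1$ and the stack height.
\item For every leaf $\ell$ and every ancestor $v$ of $\ell$, the round at $v$ does not write $0$ into the cell to which the round at $\ell$ finally points.
\end{enumerate}
Each condition involves one node, or two nodes on a common branch. So $T$ is an elimination forest of the Gaifman graph.

The assignments that satisfy (i) correspond to the labellings $\sigma\colon V(T)\to\{0,1\}^L$: the labelling supplies the words $e$, and (i) then determines the positions from the top down. Along a branch $v_1,\ldots,v_h$ the rounds make up the run $\rho(u_1,\sigma(v_1),\ldots,u_h,\sigma(v_h))$. Each cell of its final stack is written in exactly one round, so (ii) and (iii) say that this run accepts. By Lemma~\ref{lem:skolem} and Claim~\ref{cl:game}, the instance is satisfiable if and only if $(x,k)\in Q$.

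Finally, a node can be written as a word $u_1\#\cdots u_j\#$ of length at most $B+h$ over three letters, and a value has $\Oh(\log N+L)$ bits. Both take space $g(k)+\Oh(\log n)$. The reduction enumerates pairs of nodes and pairs of values. It tests each condition by simulating at most two rounds, tracking the stack height and discarding each pushed bit after inspecting it. Hence it is a pl-reduction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both theorems come from reading Lemma~\ref{lem:skolem} in its two directions. Passing from labellings to quantifiers turns an elimination forest into a formula or a machine. Passing back turns the universal choices of a formula or a machine into an elimination forest. We end with two questions from~\cite{BGP23} that these arguments do not settle.
\begin{itemize}
\item Does alternation $f(k)+\Oh(\log n)$ give a class larger than $\XSLP$? With correspondingly more rounds, the construction in Lemma~\ref{lem:from-machine} still runs in space $g(k)+\Oh(\log n)$, but the depth of its forest is no longer bounded in terms of $k$.
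\item Is there a natural graph parameter for which $\csp$ is complete for an even level of the $\W$-hierarchy? In Lemma~\ref{lem:member}, each level of the forest contributes two levels of the formula and the comparison with the modulator contributes one more, so the total is always odd.
\end{itemize}

\end{document}
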